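\documentclass[11pt,a4paper,twoside]{article}

\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Unique ergodicity of horocycle flows and horospherical foliations of compact manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{0.5ex plus 0.5ex minus 0.2ex}
\maketitle

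\begin{abstract}
We prove that the horocyclic flow of every orientable compact surface of genus at least two without conjugate points is uniquely ergodic, with no assumption on the Green bundles. In any dimension, the horospherical foliation of a compact manifold without conjugate points and with Gromov hyperbolic fundamental group is uniquely ergodic as soon as geodesic rays diverge, and we show that in dimension three they always do. For manifolds without focal points, unique ergodicity holds exactly in rank one. The proof is a density argument on the space of horospheres, and it allows every geodesic to lie in a nontrivial strip.
\end{abstract}

\section{Introduction}

Unique ergodicity of the horocyclic flow of a compact surface goes back to H. Furstenberg in constant negative curvature \cite{Furstenberg} and to B. Marcus in variable negative curvature \cite{Marcus}. S. Burniol Clotet extended it to nonpositively curved surfaces without flat strips \cite{Burniol21}, and then to higher genus surfaces without conjugate points whose Green bundles are continuous \cite{Burniol22}. This continuity can fail \cite{BBB}. Our first result shows that it is not needed.

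\begin{theoremalpha}\label{A}
Let $M$ be an orientable compact $C^\infty$ surface of genus at least two without conjugate points. Then every horocyclic flow on $T^1M$ preserves a unique Borel probability measure.
\end{theoremalpha}

In higher dimension the flow is replaced by the foliation of $T^1M$ by stable horospheres. It is called \emph{uniquely ergodic} if it has exactly one nonzero holonomy invariant transverse measure, up to a scalar. In negative curvature this property is due to R. Bowen and B. Marcus \cite{BowenMarcus}, and T. Roblin treated quotients of CAT$(-1)$ spaces \cite{Roblin}. We say that $M$ has the \emph{divergence property} if any two distinct geodesic rays $c_1,c_2$ of the universal cover with the same origin satisfy $d(c_1(t),c_2(t))\to\infty$.

\begin{theoremalpha}\label{B}
Let $M$ be a compact connected $C^\infty$ manifold without conjugate points, of dimension $n\ge2$. The stable horospheres form a continuous, uniquely ergodic foliation of $T^1M$ in each of the following cases:
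\begin{enumerate}
\item $\pi_1(M)$ is Gromov hyperbolic and $n\le3$;
\item $\pi_1(M)$ is Gromov hyperbolic and $M$ has the divergence property;
\item $M$ has no focal points and has rank one.
\end{enumerate}
If $M$ has no focal points and has rank at least two, the foliation is not uniquely ergodic.
\end{theoremalpha}

When $\pi_1(M)$ is hyperbolic, the divergence property is equivalent to the continuous dependence of horospheres on their normal vectors (Lemma \ref{equivalence}). So the second case covers all manifolds with hyperbolic fundamental group whose horospheres vary continuously. The three cases come from one criterion. Here $H^s(v)$ and $H^u(v)$ are the stable and unstable horospheres of a unit vector $v$ of the universal cover $X$; the other terms are defined in Section \ref{geometry}.

\begin{theoremalpha}\label{C}
Let $M$ be a compact connected $C^\infty$ manifold without conjugate points, of dimension $n\ge 2$, with continuous horospheres. Assume that $\pi_1(M)$ acts minimally on $\partial X$ and that $H^s(v)\cap H^u(v)$ is compact for at least one $v\in T^1X$. Then the horospherical foliation is uniquely ergodic.
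\end{theoremalpha}

The divergence property was proved for surfaces by L. W. Green \cite{Green}. In higher dimension it is a standing hypothesis in work on the measure of maximal entropy \cite{CKW,Knieper25}. We remove it in dimension three, which gives the first case of Theorem \ref{B}.

\begin{theoremalpha}\label{D}
A compact $C^\infty$ manifold without conjugate points, of dimension at most three and with Gromov hyperbolic fundamental group, has the divergence property.
\end{theoremalpha}

We have not been able to decide whether Theorem \ref{D} holds for $n\ge4$, so in those dimensions divergence remains a hypothesis in Theorem \ref{B}. The dimension enters the proof only through Sard's theorem for $C^{1,1}$ functions, which is false in three variables.

The proof in \cite{Burniol22} collapses the strips, applies a theorem of Y. Coud\`ene \cite{Coudene} on the quotient, and lifts the result along a transversal made of rank one vectors. Continuity of the Green bundles provides both the structure of the quotient and this transversal. The closest general result is due to I. Choi and D. M. Kim \cite{ChoiKim}. For a non-elementary group acting properly on a proper geodesic space, they show that horofunctions centered at conical points carry at most one invariant Radon measure up to a scalar, provided that the translation lengths of \emph{squeezing} isometries generate a dense subgroup of $\R$. The axis of such an isometry cannot lie in a nontrivial strip. Where enough of these axes can be produced, as one expects for surfaces and in rank one, their theorem offers another route to uniqueness. In the first two cases of Theorem \ref{B} with $n\ge3$, we know of no result giving even one geodesic with trivial strip. Our proof does not need one.

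We work on the space of horospheres of $X$, where strips play no role. Sullivan's shadow lemma \cite{Sullivan}, in the form used by G. Knieper in rank one \cite{Knieper97}, shows that every invariant measure is dominated, after smoothing, by the one built from the Patterson--Sullivan measure. We then prove that the latter is ergodic by magnifying an invariant function on small shadows. This step plays the part of the equicontinuity argument of Marcus and Coud\`ene. For Theorem \ref{D} we combine a closing argument with two known ideas. One is the connectedness of sublevel sets of displacement functions, which was used to compare Busemann functions of closed geodesics in \cite{CrokeSchroeder,IvanovKapovitch}. The other is the use of low-dimensional Sard theorems in weak KAM theory \cite{FFR}.

Section \ref{geometry} contains the geometry and the proof of Theorem \ref{D}. In Section \ref{measures} we estimate invariant measures on the space of horospheres, and in Section \ref{uniqueness} we prove Theorem \ref{C}. Theorems \ref{A} and \ref{B} are deduced in Section \ref{applications}.

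\section{Geometry of manifolds without conjugate points}\label{geometry}

\subsection{Horofunctions}

Let $M=X/\Gamma$ be a compact connected $C^\infty$ manifold without conjugate points, of dimension $n\ge2$ and diameter $D$, with universal cover $X$. Two points of $X$ are joined by a unique geodesic, which is minimizing. We write $\pi:T^1X\to X$ for the projection and $c_v$ for the geodesic with initial vector $v$. The functions $b_{v,t}(x)=d(x,c_v(t))-t$ decrease, as $t\to+\infty$, to the Busemann function $b_v$. The triangle inequality gives $b_v+b_{-v}\ge0$.

A \emph{horofunction} is a locally uniform limit of functions $d(\cdot,y_k)-t_k$, where $t_k\in\R$ and $y_k$ leaves every compact set. Let $\Hor$ be the space of horofunctions. Those vanishing at a given point form a compact subset. Isometries act on $\Hor$ by $\gamma h=h\circ\gamma^{-1}$, and this action commutes with the addition of constants.

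By Riccati comparison, there is $L>0$ such that the Hessian of $d(\cdot,y)$ has norm at most $L$ at all points at distance at least $1$ from $y$ \cite{Eberlein,Eschenburg}. Hence every $h\in\Hor$ is $C^{1,1}$ with $|\nabla h|=1$. Moreover, locally uniform convergence of horofunctions, or of the functions $d(\cdot,y_k)-t_k$ above, implies locally uniform convergence of the gradients.

The integral curves of $-\nabla h$ are geodesics. We call them \emph{$h$-lines}, and their positive halves \emph{$h$-rays}. A geodesic segment lies on an $h$-line, with the same orientation, if and only if $h$ decreases along it at unit speed. If $h=\lim (d(\cdot,y_k)-t_k)$, then the $h$-ray from $x$ is the limit of the segments $[x,y_k]$.

The stable and unstable horospheres of $v\in T^1X$ are
$$
H^s(v)=\{-\nabla b_v(x)\mid b_v(x)=0\},\qquad H^u(v)=-H^s(-v).
$$
On the set $Z(v)=\{b_v=b_{-v}=0\}$ the function $b_v+b_{-v}$ is minimal, so $\nabla b_v=-\nabla b_{-v}$ there. Therefore $\pi$ maps $H^s(v)\cap H^u(v)$ homeomorphically onto $Z(v)$.

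\subsection{Continuous horospheres}

\begin{definition}
We say that $M$ has \emph{continuous horospheres} if the map $v\mapsto b_v$ from $T^1X$ to $\Hor$ is continuous.
\end{definition}

The last item of the next lemma is due to R. Ruggiero \cite{Ruggiero}. We include a short proof.

\begin{lemma}\label{continuous}
Assume that $M$ has continuous horospheres, and let $R>0$.
\begin{enumerate}
\item As $t\to\infty$, $b_{v,t}(x)\to b_v(x)$ uniformly on $\{(v,x)\mid d(x,\pi v)\le R\}$.
\item For all $h\in\Hor$ and $x\in X$, we have $h=b_v+h(x)$, where $v=-\nabla h(x)$.
\item The angle $\angle_p(y,y')$ tends to $0$ as $d(p,y)\to\infty$, uniformly over all $p,y,y'$ with $d(y,y')\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The set of pairs is compact modulo $\Gamma$, so Dini's theorem applies.

2. Let $h=\lim(d(\cdot,y_k)-t_k)$, and let $v_k\in T^1_xX$ point to $y_k$. Then $v_k\to v$, and $d(\cdot,y_k)-d(x,y_k)=b_{v_k,d(x,y_k)}$ tends to $b_v$ by item 1 and continuity.

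3. Let $v\in T^1_yX$ point to $p$, let $t=d(y,p)\ge R+1$, and put $\varphi(s)=b_{v,s}(y')$. This function is nonincreasing, $|\varphi''|\le L$ on $[t,\infty)$, and $\varphi'(t)=\cos\angle_p(y,y')-1$. Hence $\varphi'(t)^2\le 2L(\varphi(t)-\varphi(\infty))$, which is uniformly small by item 1.
\end{proof}

Keep the assumption of the lemma and fix $o\in X$. We put $\partial X=T^1_oX$. By item 2, the map $(\xi,t)\mapsto b_\xi+t$ is a homeomorphism from $\partial X\times\R$ onto $\Hor$, and we identify these two spaces. In particular $\partial X=\Hor/\R$ does not depend on $o$, and an isometry acts by
\begin{equation}\label{action}
\gamma(\xi,t)=(\gamma\xi,\;t+b_\xi(\gamma^{-1}o)).
\end{equation}
The $b_\xi$-ray from $x$ is called the ray from $x$ to $\xi$.

We make $\bar X=X\cup\partial X$ a closed ball by means of polar coordinates at $o$, and we put $b_x=d(\cdot,x)-d(o,x)$ for $x\in X$. By item 1, $x\mapsto b_x$ embeds $\bar X$ in the space of continuous functions on $X$. So isometries extend to homeomorphisms of $\bar X$.

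By item 2, the sets $H^s(v)$ are the fibers of the map $v\mapsto b_v$ from $T^1X$ onto $\Hor$. The implicit function theorem shows that they form a continuous foliation. They are connected, because $X$ retracts onto $\{h=0\}$ along $h$-lines. Thus $\Hor$ is the space of leaves, and holonomy invariant transverse measures on $T^1M$ are the same thing as $\Gamma$-invariant Radon measures on $\Hor$. We will always use the second description.

Suppose now that $\Gamma$ is Gromov hyperbolic, or that $M$ has no focal points, without assuming continuity. Then segments $[x,y]$ and $[x',y]$ stay within a distance of each other that is bounded in terms of $d(x,x')$. In the first case this follows from thin triangles. In the second it holds because the distance between two geodesics issuing from $y$ is increasing \cite{OSullivan}. Consequently all the rays of a horofunction $h$ are asymptotic, that is, at bounded distance from one another. Their asymptote class is the \emph{center} of $h$.

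\begin{lemma}\label{equivalence}
If $\Gamma$ is Gromov hyperbolic or $M$ has no focal points, the following are equivalent:
\begin{enumerate}
\item $M$ has the divergence property;
\item horofunctions with the same center differ by a constant;
\item $M$ has continuous horospheres.
\end{enumerate}
When they hold, $\partial X$ is equivariantly homeomorphic to the usual ideal boundary of $X$.
\end{lemma}

\begin{proof}
Assume 1. If $h_1$ and $h_2$ have the same center, their rays from any point are asymptotic, hence equal. So $\nabla h_1=\nabla h_2$.

Assume 2, and let $v_k\to v$. Every limit point $h$ of $b_{v_k}$ satisfies $h(\pi v)=0$ and $-\nabla h(\pi v)=v$. Thus $h$ has the same center as $b_v$, and $h=b_v$.

That 3 implies 1 follows from item 3 of Lemma \ref{continuous}. Finally, sending $\xi$ to the center of $b_\xi$ gives a continuous equivariant bijection between compact Hausdorff spaces.
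\end{proof}

\subsection{Divergence in dimension three}

We will use three known results.

First, every $\gamma\in\Gamma\setminus\{1\}$ has an axis, which it translates by $\ell(\gamma)=\min_x d(x,\gamma x)$, and every nonempty set $\{x\mid d(x,\gamma x)<a\}$ is path connected. This is because the displacement function has no critical points other than its minima; see \cite{CrokeSchroeder} and \cite[Sections 2 and 6]{IvanovKapovitch}.

Second, if $X$ is Gromov hyperbolic, there is $\kappa>0$ such that, for every $\gamma\neq1$ with axis $A$ and every $x\in X$,
\begin{align}
\ell(\gamma)&\ge d(x,\gamma x)-2(\gamma x\,|\,\gamma^{-1}x)_x-\kappa,\label{hyp1}\\
d(x,\gamma x)&\ge \ell(\gamma)+2d(x,A)-\kappa\qquad\text{if }\ell(\gamma)\ge\kappa.\label{hyp2}
\end{align}
Here $(\cdot\,|\,\cdot)_x$ is the Gromov product; see \cite[Chapters 9 and 10]{CDP}.

Third, the critical values of a real $C^{1,1}$ function on a smooth curve or surface form a set of Lebesgue measure zero \cite{Bates}.

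\begin{proof}[Proof of Theorem \ref{D}]
We check item 2 of Lemma \ref{equivalence}. Suppose that $h_1,h_2$ have the same center and that $u=h_1-h_2$ satisfies $u(x_1)<u(x_2)$ for two points $x_1,x_2$. Let $c_i$ be the $h_i$-line with $c_i(0)=x_i$.

\emph{Step 1: a recurrent configuration.} Since horofunctions are $1$-Lipschitz, $u\circ c_1$ is nonincreasing and $u\circ c_2$ is nondecreasing. The distance $d(c_1(t),c_2(t))$ is bounded for $t\ge0$. So $u(c_2(t))-u(c_1(t))$ increases to a finite limit $s>0$.

Consider the space of quadruples $(x_1,x_2,[h_1],[h_2])\in X^2\times(\Hor/\R)^2$ modulo $\Gamma$, with the continuous flow that moves each $x_i$ along its $h_i$-line. Our quadruple has a relatively compact forward orbit, so its $\omega$-limit set contains a recurrent point. We replace the quadruple by this point, and keep the notation. Now $u(c_2(t))-u(c_1(t))=s$ for all $t$. By monotonicity $u$ is constant on $c_1$, so both $h_1$ and $h_2$ decrease at unit speed along $c_1$. Recurrence therefore gives $T_k\to\infty$ and $\gamma_k\in\Gamma$ such that, for $i=1,2$,
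\begin{equation}\label{recurrence}
\gamma_k^{-1}c_i(T_k)\to x_i,\qquad h_i\circ\gamma_k+T_k\to h_i\quad\text{locally uniformly}.
\end{equation}
In particular $d(x_i,\gamma_kx_i)=T_k+o(1)$. Choose $\varepsilon_k\to0$ such that $x_1$ and $x_2$ belong to the path connected set
$$
S_k=\{x\in X\mid d(x,\gamma_kx)<T_k+\varepsilon_k\}.
$$

\emph{Step 2: if $y_k\in S_k$ converges to $y$ along a subsequence, then $\nabla u(y)=0$.} By \eqref{recurrence}, each $h_i$ drops by $T_k+o(1)$ along the segment $[y_k,\gamma_ky_k]$, whose length is at most $T_k+o(1)$. Hence both functions decrease at unit speed along any limit of these segments. Such a limit is both the $h_1$-ray and the $h_2$-ray from $y$.

\emph{Step 3: for large $k$, the points $x_1$ and $x_2$ are joined by a path in $S_k$ that lies in a ball $B(x_1,R_0)$ independent of $k$.} Below, $O(1)$ denotes a quantity bounded independently of $k$ and $x$.

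In the Gromov compactification, $\gamma_kx_1$ tends to $c_1(+\infty)$. By \eqref{recurrence}, the geodesics $t\mapsto\gamma_k^{-1}c_1(T_k+t)$ converge to $c_1$, so $\gamma_k^{-1}x_1$ tends to $c_1(-\infty)$. Thus $(\gamma_kx_1\,|\,\gamma_k^{-1}x_1)_{x_1}=O(1)$, and \eqref{hyp1} gives $\ell_k:=\ell(\gamma_k)\ge T_k-O(1)$. Let $A_k$ be an axis of $\gamma_k$. Using \eqref{hyp2}, we get for all $x\in S_k$
$$
d(x,\gamma_kx)=\ell_k+O(1),\qquad d(x,A_k)=O(1).
$$
Let $p_k$ be the Busemann function of $A_k$, shifted so that $p_k(x_1)=0$. It satisfies $p_k\circ\gamma_k=p_k-\ell_k$. Since $S_k$ stays near $A_k$, we have $d(x,x_1)\le|p_k(x)|+O(1)$ for $x\in S_k$.

For $x\in S_k$, let $\beta_x:\R\to X$ run through $[x,\gamma_kx]$ at constant speed on $[0,1]$, and extend it by $\beta_x(\theta+1)=\gamma_k\beta_x(\theta)$. The point $\beta_x(\theta)$ depends continuously on $(x,\theta)$. It lies in $S_k$, because the arc of $\beta_x$ joining it to its image under $\gamma_k$ has length $d(x,\gamma_kx)$. The $1$-Lipschitz function $p_k$ drops by $\ell_k$ over each period, and a period has length $\ell_k+O(1)$. Hence
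$$
p_k(\beta_x(\theta))=p_k(x)-\theta\ell_k+O(1)\qquad\text{for all }\theta\in\R.
$$
So $r_k(x)=\beta_x(p_k(x)/\ell_k)$ defines a continuous map from $S_k$ to itself, whose image lies within $O(1)$ of $x_1$. It fixes $x_1$, and $r_k(x_2)$ is joined to $x_2$ by an arc of $\beta_{x_2}$ of length $O(1)$. The image under $r_k$ of a path from $x_1$ to $x_2$ in $S_k$, followed by this arc, is the required path.

\emph{Step 4: conclusion.} Let $a\in[u(x_1),u(x_2)]$. By Step 3 there is $y_k\in S_k\cap B(x_1,R_0)$ with $u(y_k)=a$. By Step 2, a limit point $y$ of this sequence is a critical point of $u$ with value $a$. The $h_1$-line through $y$ is then also an $h_2$-line, so $u=a$ and $\nabla u=0$ along all of it. This line meets the sphere $\Sigma$ of center $x_1$ and radius $R_0+1$, which is a smooth manifold of dimension $n-1\le2$. Therefore the $C^{1,1}$ function $u|_\Sigma$ has a nontrivial interval of critical values. This contradicts the theorem of Bates.
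\end{proof}

\section{Invariant measures on the space of horospheres}\label{measures}

In this section and the next, $M$ satisfies the hypotheses of Theorem \ref{C}. We fix $v$ with $Z(v)$ compact and take $o=\pi v$ as base point, so that $v$ and $-v$ are points of $\partial X$. We write $|\gamma|=d(o,\gamma o)$, and we fix $R$ such that $Z(v)$ lies in the interior of the closed ball $B$ of center $o$ and radius $R$.

\subsection{A local product structure}

\begin{lemma}\label{product}
There are an open neighborhood $U^-$ of $-v$ in $\bar X$ and a connected open neighborhood $U^+$ of $v$ in $\partial X$ such that, for all $x\in U^-\cap X$ and $\xi\in U^+$, the ray from $x$ to $\xi$ meets $B$.
\end{lemma}

\begin{proof}
Otherwise there are $x_k\to-v$ and $\xi_k\to v$ such that the ray from $x_k$ to $\xi_k$ misses $B$. Let $z_k$ minimize $b_{x_k}$ on $B\cap\{b_{\xi_k}=0\}$. This set contains $o$, so $b_{x_k}(z_k)\le0$. Pass to a subsequence with $z_k\to z$. Then $b_v(z)=0$ and $b_{-v}(z)\le0$, so $z\in Z(v)$.

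For large $k$ the point $z_k$ is thus interior to $B$, and the Lagrange condition gives $\nabla b_{x_k}(z_k)=\pm\nabla b_{\xi_k}(z_k)$. The sign is eventually negative, because $\nabla b_{-v}(z)=-\nabla b_v(z)$. This means that the geodesic from $x_k$ through $z_k$ is a $b_{\xi_k}$-line, a contradiction.
\end{proof}

For $x\in\bar X$ and $\xi\in\partial X$ we put
$$
G(x,\xi)=\min_{B}\,(b_x+b_\xi)\in[-2R,0].
$$
This function is continuous. For $x\in X$ we have $d(z,x)+b_\xi(z)\ge b_\xi(x)$, with equality when $z$ is on the ray from $x$ to $\xi$. So $b_\xi(x)=d(o,x)+G(x,\xi)$ whenever this ray meets $B$. By Lemma \ref{product} and \eqref{action},
\begin{equation}\label{star}
\gamma(\xi,t)=\bigl(\gamma\xi,\;t+|\gamma|+G(\gamma^{-1}o,\xi)\bigr)\qquad\text{if }\gamma^{-1}o\in U^-\text{ and }\xi\in U^+.
\end{equation}

The next lemma says that a cross-ratio is not constant. It replaces non-arithmeticity of the length spectrum.

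\begin{lemma}\label{cross}
There are $\eta_1,\eta_2\in U^-\cap\partial X$ such that the image of $U^+$ under the function $G(\eta_2,\cdot)-G(\eta_1,\cdot)$ is a nontrivial interval.
\end{lemma}

\begin{proof}
Choose $w\in U^+\setminus\{v\}$ with $-w\in U^-$, and put $\eta_1=-v$ and $\eta_2=-w$. We have $G(-v,v)=G(-w,w)=0$. The functions $b_{-v}+b_w$ and $b_{-w}+b_v$ vanish at $o$ with nonzero gradient $\pm(v-w)$, so $G(-v,w)<0$ and $G(-w,v)<0$. Hence $G(\eta_2,\cdot)-G(\eta_1,\cdot)$ is negative at $v$ and positive at $w$. We conclude by connectedness of $U^+$.
\end{proof}

\subsection{The Patterson--Sullivan measure}\label{PS}

We recall Patterson's construction \cite{Patterson}, applied to the Riemannian volume. Let $\delta\ge0$ be the exponential growth rate of $\vol B(o,\rho)$. By cocompactness this volume is submultiplicative in $\rho\geq1$ up to a constant, so it is at least a constant times $e^{\delta\rho}$. Hence the total mass of $e^{-sd(o,y)}\,\dd y$ tends to infinity as $s$ decreases to $\delta$. A weak limit of the normalized measures on $\bar X$ is therefore a probability measure $\sigma$ on $\partial X$. Since $b_y(\gamma o)$ is continuous in $y\in\bar X$, it satisfies
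\begin{equation}\label{conformal}
\sigma(\gamma^{-1}E)=\int_E e^{-\delta b_\xi(\gamma o)}\,\dd\sigma(\xi)
\end{equation}
for every isometry $\gamma$ and every Borel set $E$. So far we have only used the horofunction compactification and the cocompactness of the isometry group. By \eqref{action} and \eqref{conformal}, the Radon measure
$$
\dd\nu_0(\xi,t)=e^{\delta t}\,\dd\sigma(\xi)\,\dd t
$$
on $\Hor$ is $\Gamma$-invariant.

By minimality, $\sigma$ has full support, and there is a finite set $F\subset\Gamma$ containing $1$ such that each of the families $\{fU^+\}_{f\in F}$ and $\{fU^-\}_{f\in F}$ covers $\partial X$. Put $r=R+D+\max_{f\in F}|f|$. The \emph{shadow} of $\gamma\in\Gamma$ is
$$
O(\gamma)=\{\xi\in\partial X\mid d(c_\xi(s),\gamma o)\le r\text{ for some }s\ge0\}.
$$
For $T>0$ and $W\subset\bar X$, let
$$
A(T)=\{\gamma\in\Gamma\mid T-D\le|\gamma|\le T+D\},\qquad A_W(T)=\{\gamma\in A(T)\mid\gamma^{-1}o\in W\}.
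$$
Shadows have the following properties.
\begin{itemize}
\item[(S1)] If $\xi\in O(\gamma)$, then $-|\gamma|\le b_\xi(\gamma o)\le-|\gamma|+2r$, by the triangle inequality.
\item[(S2)] The shadows of the elements of $A(T)$ cover $\partial X$, with multiplicity at most some $N$ independent of $T$. Indeed, $c_\xi(T)$ is within $D$ of the orbit of $o$. Conversely, if $\gamma\in A(T)$ and $\xi\in O(\gamma)$, then $d(\gamma o,c_\xi(T))\le2r+D$.
\item[(S3)] The angle at $o$ between $\gamma o$ and the points of $O(\gamma)$ tends uniformly to $0$ as $|\gamma|\to\infty$, by Lemma \ref{continuous}.
\item[(S4)] If $f\in F$ and $(\gamma f)^{-1}o\in U^-$, then $\gamma fU^+\subset O(\gamma)$, by Lemma \ref{product}.
\end{itemize}

\begin{lemma}\label{shadow}
There is $K_0\ge1$ such that, for $|\gamma|$ and $T$ large enough,
$$
K_0^{-1}e^{-\delta|\gamma|}\le\sigma(O(\gamma))\le K_0e^{-\delta|\gamma|},\qquad \#A(T)\le K_0e^{\delta T}.
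$$
For every open set $W\subset\bar X$ meeting $\partial X$, there is $c_W>0$ such that $\#A_W(T)\ge c_We^{\delta T}$ for all large $T$.
\end{lemma}

\begin{proof}
By \eqref{conformal} and (S1), the ratio of $\sigma(\gamma^{-1}O(\gamma))$ to $e^{\delta|\gamma|}\sigma(O(\gamma))$ lies in $[e^{-2\delta r},1]$. If $|\gamma|$ is large, then $\gamma^{-1}o\in fU^-$ for some $f\in F$, and $\gamma^{-1}O(\gamma)\supset fU^+$ by (S4). So $\sigma(\gamma^{-1}O(\gamma))$ lies between $\min_{f\in F}\sigma(fU^+)>0$ and $1$. This gives the first estimate, and the second follows from (S2).

Choose a nonempty open set $E\subset\partial X$ whose closure lies in $W$. If $T$ is large, $\gamma\in A(T)$ and $O(\gamma)$ meets $E$, then $\gamma o\in W$ by (S3), that is, $\gamma^{-1}\in A_W(T)$. These shadows cover $E$, and each has measure at most $K_0e^{-\delta(T-D)}$. Since $\sigma(E)>0$, the last claim follows.
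\end{proof}

\subsection{Bounds for arbitrary invariant measures}

Let $S(t,a)=\partial X\times[t-a,t+a]\subset\Hor$, and put $C=1+D+3r$. By \eqref{action} and (S1),
\begin{equation}\label{pull}
\gamma^{-1}\bigl(O(\gamma)\times[t-1,t+1]\bigr)\subset S(t-T,C)\qquad\text{for }\gamma\in A(T).
\end{equation}

\begin{proposition}\label{slabs}
There are $K$ and $T_0$ such that, for every $\Gamma$-invariant Radon measure $\nu$ on $\Hor$, every $t\in\R$ and every $T\ge T_0$,
\begin{align}
\nu(S(t,1))&\le Ke^{\delta T}\,\nu(S(t-T,C)),\label{up}\\
\nu(S(t-T,1))&\le Ke^{-\delta T}\,\nu(S(t,C)).\label{down}
\end{align}
\end{proposition}

\begin{proof}
By (S2) and \eqref{pull}, we have $\nu(S(t,1))\le\#A(T)\,\nu(S(t-T,C))$. This gives \eqref{up}.

Let $I$ be the closed interval of center $t-T$ and radius $1+r$. The sets $f(U^+\times I)$, $f\in F$, cover $S(t-T,1)$, so
$$
\nu(S(t-T,1))\le\#F\;\nu(U^+\times I).
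$$
For $\gamma\in A_{U^-}(T)$, (S4) and \eqref{star} give $\gamma(U^+\times I)\subset O(\gamma)\times[t-C,t+C]$. Summing over these $\gamma$ and using (S2), we get
$$
\#A_{U^-}(T)\;\nu(U^+\times I)\le N\,\nu(S(t,C)).
$$
Now \eqref{down} follows from Lemma \ref{shadow}.
\end{proof}

\begin{proposition}\label{domination}
For every $\Gamma$-invariant Radon measure $\nu$ on $\Hor$, there is $K_\nu$ such that, for all $t\in\R$ and all Borel sets $E\subset\partial X$,
$$
\nu(E\times[t-1,t+1])\le K_\nu\,e^{\delta t}\sigma(E).
$$
\end{proposition}

\begin{proof}
Applying \eqref{down} with $t=0$, we find $K_1$ such that $\nu(S(s,C))\le K_1e^{\delta s}$ for all $s\le-T_0-C$. Fix $t$. For $T$ large and $\gamma\in A(T)$, \eqref{pull} and Lemma \ref{shadow} give
$$
\nu(O(\gamma)\times[t-1,t+1])\le K_1e^{\delta(t-T)}\le K_2\,e^{\delta t}\sigma(O(\gamma)),
$$
with $K_2$ independent of $t$ and $T$. Let $E$ be compact and let $V\supset E$ be open. By (S3), when $T$ is large, the shadows of elements of $A(T)$ that meet $E$ are contained in $V$. Summing over them, we obtain $\nu(E\times[t-1,t+1])\le NK_2e^{\delta t}\sigma(V)$. The general case follows by regularity of the measures.
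\end{proof}

\section{Unique ergodicity on the space of horospheres}\label{uniqueness}

\begin{proposition}\label{ergodic}
The action of $\Gamma$ on $(\Hor,\nu_0)$ is ergodic.
\end{proposition}

\begin{proof}
Let $\Psi:\Hor\to[0,1]$ be a Borel function that is $\Gamma$-invariant almost everywhere. We show that it is almost everywhere constant. Convolution in the variable $t$ with a smooth approximate identity preserves invariance, and the convolutions converge to $\Psi$ in $L^1_{loc}$. So we may assume that all the functions $\Psi_\xi=\Psi(\xi,\cdot)$ belong to the set $\mathcal L$ of $\Lambda$-Lipschitz functions from $\R$ to $[0,1]$, for some $\Lambda$. Then, for $\sigma$-almost every $\xi$, the identity $\Psi(\gamma(\xi,t))=\Psi(\xi,t)$ holds for all $\gamma$ and $t$. The set $\mathcal L$ is compact for locally uniform convergence, and we fix a compatible distance on it.

\emph{Step 1.} Let $\varepsilon>0$, and let $W\subset U^-$ be an open set meeting $\partial X$. We claim that, for all large $T$, there are $\gamma\in A_W(T)$ and $\psi\in\mathcal L$ with
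\begin{equation}\label{flat}
\sigma\{\xi\in U^+\mid\dist(\Psi_{\gamma\xi},\psi)>\varepsilon\}\le\varepsilon.
\end{equation}

Put $\varepsilon'=\varepsilon c_We^{-\delta D}/N$. By Lusin's theorem, $\xi\mapsto\Psi_\xi$ is uniformly continuous on a compact set $E\subset\partial X$ with $\sigma(E)\ge1-\varepsilon'$. By (S2) and (S4), the sets $\gamma U^+$, $\gamma\in A_W(T)$, overlap with multiplicity at most $N$. Since $\#A_W(T)\geq c_We^{\delta T}$, one of them satisfies $\sigma(\gamma U^+\setminus E)\le N\varepsilon'c_W^{-1}e^{-\delta T}$. By \eqref{conformal},
$$
\sigma(U^+\setminus\gamma^{-1}E)\le e^{\delta(T+D)}\sigma(\gamma U^+\setminus E)\le\varepsilon.
$$
By (S3), if $T$ is large, the functions $\Psi_\zeta$ with $\zeta\in E\cap O(\gamma)$ are within $\varepsilon$ of each other. We take for $\psi$ any one of them, or any element of $\mathcal L$ if there are none. This proves the claim.

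\emph{Step 2.} Let $\eta_1,\eta_2$ be given by Lemma \ref{cross}. Apply Step 1 with $\varepsilon=2^{-k}$ to neighborhoods $W$ shrinking to $\eta_j$. We obtain a sequence $T_k\to\infty$, the same for $j=1,2$, together with $\gamma_{j,k}\in A(T_k)$ and $\psi_{j,k}\in\mathcal L$ satisfying \eqref{flat}, such that $\gamma_{j,k}^{-1}o\to\eta_j$. By invariance and \eqref{star}, for almost every $\xi\in U^+$ and all $t$,
$$
\Psi(\xi,t-T_k)=\Psi_{\gamma_{j,k}\xi}\bigl(t+|\gamma_{j,k}|-T_k+G(\gamma_{j,k}^{-1}o,\xi)\bigr).
$$
By the Borel--Cantelli lemma, $\dist(\Psi_{\gamma_{j,k}\xi},\psi_{j,k})\to0$ for almost every $\xi\in U^+$. After passing to a subsequence, both $\psi_{j,k}$ and the bounded sequence $|\gamma_{j,k}|-T_k$ converge. So there are $\psi_1,\psi_2\in\mathcal L$ such that, for almost every $\xi\in U^+$ and all $t$,
\begin{equation}\label{limit}
\lim_{k\to\infty}\Psi(\xi,t-T_k)=\psi_1(t+G(\eta_1,\xi))=\psi_2(t+G(\eta_2,\xi)).
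\end{equation}

Since $\sigma$ has full support, the second equality extends by continuity to every $\xi\in U^+$. By Lemma \ref{cross}, we get $\psi_1(t)=\psi_2(t+a)$ for all $t\in\R$ and all $a$ in a nontrivial interval. Hence $\psi_2$ is equal to a constant $c$. The translates of $U^+$ cover $\partial X$, so invariance and \eqref{limit} give
$$
\Psi(\xi,t-T_k)\to c\qquad\text{for almost every }\xi\in\partial X\text{ and all }t\in\R.
$$

\emph{Step 3.} The Radon measure $\nu=|\Psi-c|\,\nu_0$ is $\Gamma$-invariant. By \eqref{up} and a change of variables, for every $t$ and all large $k$,
$$
\nu(S(t,1))\le Ke^{\delta T_k}\nu(S(t-T_k,C))=K\int_{S(t,C)}|\Psi(\xi,s-T_k)-c|\,\dd\nu_0(\xi,s).
$$
The right-hand side tends to $0$ by dominated convergence. Thus $\nu=0$, that is, $\Psi=c$ almost everywhere.
\end{proof}

The following statement is a more precise form of Theorem \ref{C}.

\begin{theorem}\label{unique}
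Under the hypotheses of Theorem \ref{C}, every $\Gamma$-invariant Radon measure on $\Hor$ is a multiple of $\nu_0$.
\end{theorem}

\begin{proof}
Let $\nu$ be such a measure and let $\tau_s(\xi,t)=(\xi,t+s)$. For a continuous probability density $\chi$ supported in $[-\frac12,\frac12]$, the measure
$$
\nu_\chi=\int\chi(s)\,(\tau_s)_*\nu\,\dd s
$$
is $\Gamma$-invariant. Let $E\subset\partial X$ be a Borel set, and let $I$ be an interval of center $t$ and length $|I|\le1$. By Fubini's theorem and Proposition \ref{domination},
$$
\nu_\chi(E\times I)\le\|\chi\|_\infty\,|I|\;\nu(E\times[t-1,t+1])\le\|\chi\|_\infty K_\nu e^{\delta}\,\nu_0(E\times I).
$$
So $\nu_\chi$ has a bounded density with respect to $\nu_0$. This density is $\Gamma$-invariant, hence constant by Proposition \ref{ergodic}. When the support of $\chi$ shrinks to $0$, the measures $\nu_\chi$ converge vaguely to $\nu$. Therefore $\nu$ is a multiple of $\nu_0$.
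\end{proof}

\section{Applications to the unit tangent bundle $T^1M$}\label{applications}

\subsection{Hyperbolic fundamental groups and rank one}

We check the hypotheses of Theorem \ref{C} in the three cases of Theorem \ref{B}. By Theorem \ref{D}, the first case is contained in the second. Manifolds without focal points have the divergence property \cite{OSullivan}. So in all cases Lemma \ref{equivalence} shows that the horospheres are continuous and that $\partial X$ is the usual ideal boundary.

If $x\in Z(v)$, the $b_v$-line through $x$ is also a $b_{-v}$-line when reversed. It is therefore asymptotic to $c_v$ in both directions.

Suppose that $\Gamma$ is hyperbolic. Then this line stays within a uniform distance $Q$ of $c_v$, so $d(x,c_v(t))\le Q$ for some $t$. Since $b_v(x)=0$ and $b_v(c_v(t))=-t$, we have $|t|\le Q$. Thus $Z(v)$ is compact for every $v$. The boundary is a sphere of positive dimension, so $\Gamma$ is non-elementary and acts minimally on it.

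Suppose that $M$ has no focal points, and let $v$ have rank one, meaning that $c_v$ has no nonzero parallel normal Jacobi field. Two distinct biasymptotic geodesics bound a flat strip \cite{Eschenburg,OSullivan}, so $Z(v)=\{\pi v\}$. The fundamental group of a compact rank one manifold without focal points acts minimally on the ideal boundary \cite[Section 2]{LWW}.

This proves the positive part of Theorem \ref{B}.

\subsection{Higher rank}

\begin{proposition}
If $M$ has no focal points and has rank at least two, then $\Hor$ carries two nonproportional $\Gamma$-invariant Radon measures.
\end{proposition}

\begin{proof}
It is enough to work with a finite index subgroup of $\Gamma$ and then add up the finitely many translates of each measure. Say that $\nu\neq0$ has \emph{exponent} $\alpha$ if $(\tau_s)_*\nu=e^{-\alpha s}\nu$ for all $s$. Adding translates preserves the exponent, and measures with different exponents are not proportional. By rank rigidity \cite{Watkins}, $X$ is either reducible or an irreducible symmetric space of noncompact type and rank at least two.

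If $X$ is flat, a finite index subgroup acts by translations and preserves the Lebesgue measure on each line $\{\xi\}\times\R$. This gives infinitely many $\Gamma$-invariant measures with disjoint supports.

If $X$ is reducible and not flat, the de Rham decomposition gives a nontrivial splitting $X=X_1\times X_2$ whose factors are preserved by a finite index subgroup. Each factor has a cocompact isometry group, so the construction of Section \ref{PS} yields $\delta_i$ and $\sigma_i$ satisfying \eqref{conformal} on $X_i$. A nonflat compact manifold without focal points has a universal cover of exponential growth \cite{Avez}, so we may assume that $\delta_1>0$. For $a_1,a_2\ge0$ with $a_1^2+a_2^2=1$, the functions
$$
(x_1,x_2)\mapsto a_1b_{\xi_1}(x_1)+a_2b_{\xi_2}(x_2)+t
$$
are horofunctions of $X$. With $(a_1,a_2)=(0,1)$, the measure $e^{\delta_2t}\,\dd\sigma_2\,\dd t$ is invariant and has exponent $\delta_2$. With $\alpha=(\delta_1^2+\delta_2^2)^{1/2}$ and $a_i=\delta_i/\alpha$, the image of $e^{\alpha t}\,\dd\sigma_1\,\dd\sigma_2\,\dd t$ is invariant and has exponent $\alpha>\delta_2$.

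Finally, let $X$ be symmetric. The identity component of its isometry group has finite index. For a proper standard parabolic subgroup $P$ of this component, let $\rho_P$ be half the sum of the roots in its nilradical, counted with multiplicity. The boundary point in the direction of $\rho_P$ has stabilizer $P$, whose modular character is given by $2\rho_P$. So the probability measure on the orbit of this point that is invariant under the stabilizer of $o$ satisfies \eqref{conformal}, with $2|\rho_P|$ in place of $\delta$. It defines an invariant measure on $\Hor$ of exponent $2|\rho_P|$. Since the rank is at least two, there are a minimal $P_0$ and a proper $P\supsetneq P_0$. The vector $\rho_P$ is the orthogonal projection of the regular vector $\rho_{P_0}$ to the span of a proper face of the Weyl chamber, so $|\rho_P|<|\rho_{P_0}|$.
\end{proof}

The proof of Theorem \ref{B} is complete.

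\subsection{The horocyclic flow}

\begin{proof}[Proof of Theorem \ref{A}]
A horocyclic flow is a continuous flow on $T^1M$ whose orbits are the stable horocycles, or the unstable ones. The map $v\mapsto-v$ exchanges the two cases, so we treat the first. The flow lifts to a flow $\Phi_s$ on $T^1X$ that commutes with $\Gamma$, and whose orbits are the lines $H^s(v)$.

The vector $\dot c_\xi(t)$ has Busemann function $b_\xi+t$. Hence
$$
\Hor\times\R\longrightarrow T^1X,\qquad((\xi,t),s)\longmapsto\Phi_s(\dot c_\xi(t))
$$
is a continuous bijection between $3$-manifolds. By invariance of domain it is a homeomorphism. In these coordinates the flow translates the last variable, and each $\gamma\in\Gamma$ acts by $(h,s)\mapsto(\gamma h,s+a_\gamma(h))$ for some continuous function $a_\gamma$.

The flow invariant Radon measures on $T^1X$ are thus the products $\nu\otimes\dd s$, where $\nu$ is a Radon measure on $\Hor$. Such a product is $\Gamma$-invariant if and only if $\nu$ is. So finite flow invariant measures on $T^1M$ correspond linearly and bijectively to $\Gamma$-invariant Radon measures on $\Hor$. The fundamental group of $M$ is hyperbolic, so by the first case of Theorem \ref{B} these are the multiples of $\nu_0$. The unique invariant probability measure is the normalized quotient of $e^{\delta t}\,\dd\sigma(\xi)\,\dd t\,\dd s$.
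\end{proof}

\end{document}
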